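# Rational Lanczos in finite precision: the classical recurrence is unstable, and a backward stable one exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rational Krylov bases for Hermitian matrices can be generated by a short recurrence. It has been open whether this process is stable in the sense that Paige and Greenbaum established for polynomial Lanczos. We show that the classical recurrence is not. One error of size ε can produce a negative Ritz value for a well-conditioned positive definite matrix within O(log 1/ε) steps. We then give a new short recurrence, with the same number of solves, and prove it backward stable for arbitrary real, complex or infinite poles away from the spectrum. The result allows inexact solves and uses no reorthogonalization. The backward error after k steps is O(kε). Consequently, exact-arithmetic error bounds for matrix functions, quadratic forms and generalized matrix functions carry over to finite precision.

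## 1. The problem and previous work

Let $A\in\mathbb C^{n\times n}$ be Hermitian and let $\|b\|=1$. Given poles $\xi_2,\dots,\xi_k\in\mathbb C\cup\{\infty\}$, let $\pi(\lambda)$ be the product of $\lambda-\xi_j$ over the finite poles. The rational Krylov space is
$$\pi(A)^{-1}\operatorname{span}\{b,Ab,\dots,A^{k-1}b\}.$$
If $V$ is an orthonormal basis with first column $b$, and $J=V^*AV$, then $Vf(J)e_1$ approximates $f(A)b$.

For nonzero real poles, the classical *rational Lanczos recurrence* [DB, Gu1, PPS] is
$$\beta_jL_{j+1}q_{j+1}=Aq_j-\alpha_jL_jq_j-\beta_{j-1}L_{j-1}q_{j-1},\qquad L_j=I-A/\xi_j. \tag{1}$$
Here $q_1=b$, $\beta_0=0$ and $\xi_1=\infty$. The coefficient $\alpha_j$ makes $q_{j+1}\perp q_j$, and $\beta_j$ normalizes $q_{j+1}$. A finite pole costs two solves with one shifted matrix. Closing the recurrence with $\xi_{k+1}=\infty$ gives
$$J=H(I+\Xi H)^{-1},\qquad H=\operatorname{tridiag}(\beta_{j-1},\alpha_j,\beta_j),\quad \Xi=\operatorname{diag}(1/\xi_j). \tag{2}$$

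In finite precision the vectors lose orthogonality. For **polynomial** Lanczos, where all poles are infinite, the consequences are well understood.

- Paige [Pa1, Pa2] showed that Ritz values stay within $O(k^{5/2}\varepsilon)\|A\|$ of the spectral interval.
- Greenbaum [Gr] showed that the computed matrix is the exact output for a larger matrix whose eigenvalues cluster around those of $A$.
- Druskin and Knizhnerman [DK] and Musco, Musco and Sidford [MMS] proved stability for matrix functions.
- Chen [Ch] recently gave a simpler backward analysis, with polynomial factors in $k$. Block versions are due to Šimonová and Tichý [ST], under additional conditions, and to Sinha [Si]. See also the preprint [R], whose full text I have not seen.

For the **rational** recurrence with varying poles, I know of no corresponding theorem. Palitta, Pozza and Simoncini [PPS] report behavior resembling polynomial Lanczos. They raise the question of a Greenbaum-type theorem and leave the analysis open. Casulli and Simunec [CS, §7.3] observe experimentally that their rational Golub–Kahan method stays accurate despite loss of orthogonality. The backward analysis in [SchT] concerns shift-and-invert Arnoldi with full orthogonalization.

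This paper answers the question negatively for (1), and positively for a different recurrence.

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm. The letter $C$ and the notation $O(\cdot)$ involve absolute constants unless stated otherwise.

## 2. Results

### 2.1 The classical recurrence is not backward stable

**Theorem 1.** For every $\varepsilon\in(0,\frac12)$ there are $k\le C\log(1/\varepsilon)$, a real symmetric $k\times k$ matrix $A$ with spectrum in $[1,C]$, and a unit vector $b$ with the following property.

For $j\le k$, let $\xi_j=-1$ if $3\mid j$, and $\xi_j=\infty$ otherwise. Run (1) exactly, except for one suitable error of norm at most $\varepsilon$ in the product $Aq_1$. Then the matrix $J$ in (2) has the eigenvalue $-1$.

Moreover, $\beta_1,\dots,\beta_{k-1}\ge1$, and $Q=[q_1,\dots,q_k]$ satisfies $\|Q^TQ-I\|\le\frac12$.

Any Hermitian matrix having this $J$ as a compression has an eigenvalue at most $-1$. So neither Paige's inclusion theorem nor Greenbaum's theorem extends to (1), even with a bound $\operatorname{poly}(k)\,\varepsilon^\theta$ for some $\theta>0$. The failure involves neither a near-breakdown nor an ill-conditioned basis.

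### 2.2 A backward stable recurrence

The new recurrence carries two vectors $x_j,y_j$. In exact arithmetic, $y_jx_j^*=(I-P)AP$, where $P$ is the orthogonal projector onto the first $j$ basis vectors.

Fix a scale $L\ge\|A\|$ and an accuracy $\varepsilon$. Within step $j$ we drop the index $j$, and write $x,y$ for $x_{j-1},y_{j-1}$ and $x',y'$ for $x_j,y_j$.

**Algorithm.** Set
$$v_1=x_1=b,\quad a_1=d_1=0,\quad c_1=1,\quad \alpha_1=\operatorname{Re}b^*Ab,\quad y_1=Ab-\alpha_1b.$$
For $j=2,3,\dots$, put $\beta=\|y\|$, and stop if $\beta\le\varepsilon L$.

*If $\xi=\infty$,* set
$$v=x'=y/\beta,\quad a=0,\quad c=1,\quad d=\beta,$$
$$\alpha=\operatorname{Re}(v^*Av-2\beta x^*v),\qquad y'=Av-\beta x-\alpha v.$$

*If $\xi$ is finite:*

1. Solve $(A-\xi)r_1=y/\beta$ and $(A-\xi)r_2=x$.
2. Compute the eigenvalue $t$ of smaller modulus, and an eigenvector $g$, of
$$Z=\begin{pmatrix}\beta x^*r_1&\beta x^*r_2\\-y^*r_1&1-y^*r_2\end{pmatrix}.$$
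3. Set $v=g_1r_1+g_2r_2$. Scale $g$ and $v$ together so that $\|v\|^2=1-2\operatorname{Re}t$.
4. Set $\gamma=g_1/\beta$, $\ a=(1+|\gamma|^2)^{-1/2}$, $\ c=a\bar\gamma$, $\ d=v^*y/(1-\bar t)$ and $\alpha=\operatorname{Re}(\xi+\gamma d)$.
5. Set $x'=ax+cv$ and $y'=(y-dv)/a$.

After $k$ steps, the output is $V=[v_1,\dots,v_k]$ and the Hermitian matrix $J$ with
$$J_{jj}=\alpha_j,\qquad J_{ij}=c_i\,a_{i+1}\cdots a_{j-1}\,\bar d_j\quad(i<j). \tag{3}$$
Computing $J$ requires only $O(1)$ stored vectors. In exact arithmetic $t=0$. In finite precision, $t$ absorbs the defect inherited from earlier steps, and this prevents amplification.

**Computational model.** Let $\kappa\ge1$.

- Every finite pole satisfies $|\xi_j|\le L$ and $\operatorname{dist}(\xi_j,\operatorname{spec}A)\ge L/\kappa$.
- Each solve has relative residual at most $\varepsilon$. Each product $Av$ has error at most $\varepsilon L\|v\|$.
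- Other operations follow the standard floating-point model, without underflow or overflow. The unit roundoff $u$ satisfies $nu\kappa\le\varepsilon$.
- The $2\times2$ eigenproblem is solved backward stably. That is, $t$ is the smaller eigenvalue of a matrix within $O(u\|Z\|)$ of the stored one, and the eigenvector residual is $O(u\|Z\|\|g\|)$.

**Theorem 2 (backward stability).** There is an absolute $c_0>0$ such that the following holds if $k\kappa\varepsilon\le c_0$. The first $k$ steps are well defined unless the stopping test is met. If $k$ steps are completed, there exist a Hermitian matrix and a vector
$$\hat A=I_{k+1}\otimes A+\Delta,\qquad \hat b=(b,0,\dots,0),$$
with
$$\|\Delta\|\le\delta:=Ck\varepsilon L,\qquad\operatorname{rank}\Delta\le2k,$$
and poles $\hat\xi_j$ with $|\hat\xi_j-\xi_j|\le C\varepsilon L$ (infinite poles are unchanged), such that:

1. The computed $J$ equals $W^*\hat AW$ **exactly**. Here $W=[w_1,\dots,w_k]$ is a nested orthonormal basis of the rational Krylov spaces of $\hat A$, $\hat b$ and the poles $\hat\xi_j$, with $w_1=\hat b$.
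2. There is a matrix $S=[I,s_1I,\dots,s_kI]$ with $\|S\|\le2\sqrt k$ and $\|Sw_j-v_j\|\le C\varepsilon$ for all $j$.
3. $\|\hat AW-WJ\|\le2\|y_k\|$.

Nothing is assumed about the orthogonality or rank of $V$, or about the order and separation of the poles. By item 3, the stopping test is met only at a numerically invariant subspace. Taking $\varepsilon=0$ shows that the algorithm is mathematically equivalent to rational Arnoldi.

### 2.3 Matrix functions

Let $\mathcal I=[\lambda_{\min}(A)-\delta,\lambda_{\max}(A)+\delta]$. For $f$ continuous on $\mathcal I$, write $\|f\|_{\mathcal I}$ for its maximum modulus and $\mu_f$ for its modulus of continuity. The expressions below are evaluated exactly from the computed $V$ and $J$.

**Theorem 3.** Under the hypotheses of Theorem 2,
$$\|f(A)b-Vf(J)e_1\|\le2\sqrt k\,\|f(\hat A)\hat b-Wf(J)e_1\|+Ck\mu_f(\delta)+C\sqrt k\,\varepsilon\|f\|_{\mathcal I}. \tag{4}$$
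If the finite poles also have distance at least $L/\kappa$ from $[\lambda_{\min}(A),\lambda_{\max}(A)]$, then
$$\|f(A)b-Vf(J)e_1\|\le4\sqrt k\min_{\deg p<k}\Big\|f-\frac p\pi\Big\|_{\mathcal I}+Ck\mu_f(\delta)+Ck^{3/2}\kappa\varepsilon\|f\|_{\mathcal I}, \tag{5}$$
$$|b^*f(A)b-e_1^*f(J)e_1|\le2\min_{\deg p<2k}\Big\|f-\frac p{|\pi|^2}\Big\|_{\mathcal I}+C\sqrt k\,\mu_f(\delta)+Ck\kappa\varepsilon\|f\|_{\mathcal I}. \tag{6}$$

The first norm on the right of (4) is the error of the exact method for a matrix whose eigenvalues lie within $\delta$ of those of $A$. Any exact-arithmetic bound can be inserted there, including bounds that exploit the distribution of the eigenvalues.

**Generalized matrix functions.** Let $X\in\mathbb C^{m\times n}$ have singular values $\sigma_1\ge\dots\ge\sigma_n\ge0$, padded with zeros if $m<n$. For odd continuous $f$, the matrix $f^\diamond(X)$ is obtained by applying $f$ to the singular values. Choose $\theta_1,\dots,\theta_{k-1}>0$ and put $\pi_0(\lambda)=\prod_j(\lambda+\theta_j^2)$.

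Run $2k$ steps on $A=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}$ from $(0,b)$, with poles $\infty,\pm i\theta_1,\dots,\pm i\theta_{k-1}$. Since $f(A)(0,b)=(f^\diamond(X)b,0)$, inequality (5) bounds the error in $f^\diamond(X)b$ by
$$4\sqrt{2k}\,\min_{\deg p<k}\Big\|f(z)-\frac{z\,p(z^2)}{\pi_0(z^2)}\Big\|_{[0,\sigma_1+\delta]}$$
plus the two rounding terms. Here $L=\max(\sigma_1,\max_j\theta_j)$ and $\kappa=L/\min_j\theta_j$.

If $\sigma_n>0$, one can instead apply (5) to $X^*X$ and $f(\sqrt\lambda)/\sqrt\lambda$, and multiply the result by $X$. For $\delta<\sigma_n^2$, the approximation problem is then posed on $[\sigma_n^2-\delta,\sigma_1^2+\delta]$. These are finite-precision counterparts of the bounds in [CS, §6.2].

## 3. Proof of Theorem 1

We construct a perturbation of the Gram matrix that grows exponentially along the diagonal but is invisible to the local orthogonality conditions in (1). Congruences are modulo 3.

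**Step 1: two commuting matrices.** For $j\in\mathbb Z$, put $u_j=e_{j-1}+e_j+e_{j+1}$. Define a doubly infinite symmetric band matrix $\mathbf B$ by
$$\mathbf Be_j=\begin{cases}u_j,&j\equiv0,\\u_{j-1}+e_j+e_{j+1},&j\equiv1,\\e_{j-1}+2e_j+u_{j+1},&j\equiv2.\end{cases}$$
Let block $i$ consist of the indices $3i+1,3i+2,3i+3$. Then $\mathbf B$ is block tridiagonal, with diagonal and superdiagonal blocks
$$D=\begin{pmatrix}2&1&0\\1&3&1\\0&1&1\end{pmatrix},\qquad U=\begin{pmatrix}0&0&0\\1&0&0\\1&0&0\end{pmatrix}.$$
Define $G_l$ for all $l\in\mathbb Z$ by $G_{l+2}=2G_l$ and
$$G_0=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix},\qquad G_1=\begin{pmatrix}0&1&0\\1&1&1\\0&1&-3\end{pmatrix}.$$

Fix $m\ge1$ and $k=3m+2$. Let $\mathbf G$ be the symmetric matrix with $(i,i')$ block $G_{i+i'-2m}$. The $(i,i')$ block of $\mathbf{GB}$ is $M_{i+i'-2m}$, where
$$M_l=G_{l-1}U+G_lD+G_{l+1}U^T.$$
Direct multiplication gives $M_{l+2}=2M_l$ and
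$$M_0=\begin{pmatrix}\frac12&1&1\\1&1&1\\1&1&0\end{pmatrix},\qquad M_1=\begin{pmatrix}2&3&1\\3&5&2\\1&2&0\end{pmatrix}.$$
Hence $\mathbf{GB}$ is symmetric.

Let $G$ be the section of $\mathbf G$ on the indices $1,\dots,k$. Let $M$ be the same section of $\mathbf{GB}$, with its $(k,k)$ entry replaced by zero. Their $(i,i')$ blocks are $O(2^{(i+i')/2-m})$, so $\|G\|,\|M\|\le C$. Also,
$$G_{ij}=0\quad\text{for all entries with }|i-j|\le1. \tag{7}$$

**Step 2: the matrix $A$.** Define a symmetric $k\times k$ matrix $B_0$ by
$$x^TB_0x=\sum_{j\equiv1}(x_j+x_{j+1})^2+\sum_{j\equiv2}x_j^2+\sum_{j\equiv0}(x_{j-1}+x_j+x_{j+1})^2,$$
where all sums run over $1\le j<k$. Its columns $2,\dots,k-1$ agree with those of $\mathbf B$. The other two columns are
$$B_0e_1=e_1+e_2=\mathbf Be_1-u_0,\qquad B_0e_k=e_{k-1}+e_k.$$

The vector $w=e_{k-2}-e_{k-1}+e_k$ satisfies $B_0w=0$. The trailing $3\times3$ block of $M$ is
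$$\begin{pmatrix}0&\frac12&1\\\frac12&\frac12&1\\1&1&0\end{pmatrix},$$
so $w^TMw=-\frac12$.

Write any $x$ as $x_kw+x'$, where $x'_k=0$. Each coordinate of $x'$ is a signed sum of at most four neighboring linear forms from the definition of $B_0$. Thus $x^TB_0x=x'^TB_0x'\ge\|x'\|^2/C$. For $\eta>0$ it follows that
$$x^T(B_0-\eta M)x\ge\frac{\|x'\|^2}{C}+\frac\eta2x_k^2-C\eta\big(|x_k|\|x'\|+\|x'\|^2\big).$$
Fix a small absolute $\eta>0$. Then $B_0-\eta M$ is positive definite uniformly in $m$, and $\|\eta G\|\le\frac12$. Put
$$Q=(I-\eta G)^{1/2},\qquad B=Q^{-1}(B_0-\eta M)Q^{-1}.$$
The spectrum of $B$ lies in $[2s,C]$ for some absolute $s\in(0,1)$. Take $A=B-sI$, $q_j=Qe_j$ and $b=q_1$. For now let the finite pole be $-s$, so that $L_j=B/s$ when $j\equiv0$ and $j\le k$.

**Step 3: the run.** For $2\le j<k$ we have $Me_j=GB_0e_j$, and hence $Bq_j=QB_0e_j$. The vector $Me_1-GB_0e_1$ is a section of $\mathbf Gu_0$, and has norm $O(2^{-m/2})$. Therefore
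$$Bq_1=q_1+q_2+O(2^{-m/2}),$$
and, for $2\le j<k$,
$$Bq_j=\begin{cases}q_{j-1}+q_j+q_{j+1},&j\equiv0,\\Bq_{j-1}+q_j+q_{j+1},&j\equiv1,\\q_{j-1}+2q_j+Bq_{j+1},&j\equiv2.\end{cases}$$

Choose the error in $Aq_1$ to cancel the $O(2^{-m/2})$ term. These relations are then exactly (1), with
$$(\alpha_j,\beta_j)=(s-s^2,\,s),\quad(1-s,\,1),\quad(2-s,\,s)\qquad\text{for }j\equiv0,1,2\text{ respectively}.$$
By (7), the $q_j$ are unit vectors and consecutive ones are orthogonal. These conditions determine $\alpha_j$ and $\beta_j>0$ uniquely, because $q_j^TL_{j+1}^{-1}L_jq_j>0$. So the algorithm produces these vectors and coefficients. Its last step gives $\alpha_k=q_k^TAq_k=1-s$.

The same coefficients, with $\beta_k=0$, satisfy (1) for the matrix $B_0-sI$ and the vectors $e_j$. In matrix form,
$$(B_0-sI)(I+\Xi H)=H.$$
Row $j$ of $I+\Xi H$ is $(-e_{j-1}+se_j-e_{j+1})^T$ if $j\equiv0$, and $e_j^T$ otherwise. Its determinant is therefore $s^m\ne0$. Thus $J=B_0-sI$, which has the eigenvalue $-s$.

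Finally, divide $A$ and the pole by $s$, and take $m=\lceil C\log(1/\varepsilon)\rceil$. ∎

## 4. A dilation theorem

This section identifies local conditions under which errors only add. Assume $\|A\|\le1$.

**Definition.** An *$\varepsilon$-run with bound $\Lambda$* consists of vectors $v_j,x_j,y_j$ and scalars $a_j\ge0$, $\alpha_j\in\mathbb R$ and $c_j,d_j,\tau_j\in\mathbb C$, for $1\le j\le k$, all of size at most $\Lambda$. We require
$$x_0=y_0=0,\qquad a_1=d_1=\tau_1=0,\qquad c_1=1.$$
Put $t_j=a_j\tau_j$ and $\nu_j=1-2\operatorname{Re}t_j$. We require $|t_j|\le\frac14$. Finally, at every step each of the following equations must hold with residual at most $\varepsilon$:
$$Av=\bar dx+\alpha v+\bar cy', \tag{R1}$$
$$x'=ax+cv,\qquad a^2+|c|^2=1, \tag{R2}$$
$$y=dv+ay', \tag{R3}$$
$$v^*v=\nu,\qquad v^*y'=\tau d, \tag{R4}$$
$$(a+\|y\|)(x^*v-\tau\bar c)=0. \tag{R5}$$

The orthogonality defects $x^*v$, $v^*y'$ and $1-v^*v$ need not be $O(\varepsilon)$. They need only be tied together by the single number $\tau$.

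Define $J$ by (3). Define vectors in $\mathbb C^k$ by
$$\mathbf c_0=0,\quad\mathbf c_j=a_j\mathbf c_{j-1}+c_je_j,\qquad\mathbf d_k=0,\quad\mathbf d_{j-1}=d_je_j+a_j\mathbf d_j.$$
Then
$$Je_j=\bar d_j\mathbf c_{j-1}+\alpha_je_j+\bar c_j\mathbf d_j. \tag{8}$$
For $|z|=1$, define the Hermitian matrix
$$A_j(z)=A+(z-1)y_jx_j^*+(\bar z-1)x_jy_j^*.$$

**Theorem 4.** Consider an $\varepsilon$-run with $k\varepsilon\le\frac14$. The following hold with constants depending only on $\Lambda$.

(a) For $j\le k$ and $|z|=1$, the matrix $A_j(z)$ is unitarily similar to $A+E$, where $E$ has trace norm $O(j\varepsilon)$. Also $\|x_j\|=1+O(j\varepsilon)$ for $j\ge1$.

(b) There are a Hermitian $\Delta$ of rank at most $2k$ and norm $O(k\varepsilon)$, a matrix $W$ with orthonormal columns, and a vector $\hat y$, such that
$$(I_{k+1}\otimes A+\Delta)W=WJ+\hat y\,\mathbf c_k^*,\qquad W^*\hat y=0,\qquad\|\hat y\|=\|y_k\|. \tag{9}$$
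Moreover $w_1=(v_1/\|v_1\|,0,\dots,0)$ and $\|\mathbf c_k\|\le2$, and item 2 of Theorem 2 holds.

The proof draws on several earlier ideas. Restoring orthogonality in a larger space goes back to Greenbaum [Gr] and Paige [Pa3]. The structure (3) is known from [Fa, CS]. Our lifting uses classical Blaschke–Potapov factors and the Takenaka–Malmquist basis. The conjugation below is in the spirit of Moser–Veselov refactorization [MV].

### 4.1 One step

Rescale each $v_j$ so that $v_j^*v_j=\nu_j$ exactly. This changes $v_j$ and the residuals by $O(\varepsilon)$. Put
$$\omega=1-z,\qquad\varphi(z)=\frac1{1-\omega t},\qquad R(z)=I-\omega\varphi\,vv^*.$$
These functions are analytic on the closed unit disc, where $|\varphi|\le2$. For $|z|=1$ we have $\bar\omega=-\bar z\omega$ and
$$1+\omega\varphi t=\varphi,\qquad1-\omega\varphi(1-t)=z\varphi,\qquad1-\omega\varphi\nu=z\varphi/\bar\varphi. \tag{10}$$
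By the last identity, $R$ multiplies $v$ by a number of modulus one. It fixes $v^\perp$, so it is unitary on the circle.

Write $\approx$ for equality up to $O(\varepsilon)$, uniformly on $|z|=1$.

**Lemma 5.** At step $j$,
$$\bar zRx'\approx a\bar zx+c\varphi v,\qquad y\approx d\varphi v+aRy', \tag{11}$$
$$A_{j-1}(z)\,\varphi v\approx\bar d\bar zx+\alpha\varphi v+\bar cRy', \tag{12}$$
$$A_{j-1}(z)R\approx RA_j(z). \tag{13}$$

*Proof.* Equations (R2)–(R5) give $v^*x'\approx(1-t)c$ and $y^*v\approx(1-t)\bar d$. Using (10), we obtain
$$\begin{aligned}Rx'&\approx ax+z\varphi cv,&Ry'&\approx y'-\omega\varphi\tau dv,\\y^*R&\approx ay'^*+z\varphi\bar dv^*,\qquad&yx^*R&\approx yx^*-\omega\varphi\tau\bar c\,yv^*.\end{aligned} \tag{14}$$
The first row, together with (R3) and (10), gives (11).

Next, $A_{j-1}(z)=A-\omega(yx^*-\bar zxy^*)$ and $1+\bar z\omega=\bar z$. Hence
$$\begin{aligned}A_{j-1}(z)v&\approx\bar dx+\alpha v+\bar cy'-\omega\tau\bar c(dv+ay')+\bar z\omega(1-t)\bar dx\\&=(1-\omega t)\bar z\bar dx+\alpha v+\bar c\big((1-\omega t)y'-\omega\tau dv\big).\end{aligned}$$
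Multiplying by $\varphi$ gives (12).

For (13), put
$$K_1=d\,vx^*-\bar c\,y'v^*,\qquad K_2=c\,vy'^*-\bar d\,xv^*.$$
Since $A$ is Hermitian and $\alpha$ is real, (R1) gives $AR-RA\approx\omega\varphi(K_1+K_2)$. Furthermore,
$$A_{j-1}R-RA_j=AR-RA-\omega N,$$
where, by (14),
$$\begin{aligned}N&=(yx^*-\bar zxy^*)R-R(y'x'^*-\bar zx'y'^*)\\&\approx(yx^*-y'x'^*)+\omega\varphi\tau(d\,vx'^*-\bar c\,yv^*)+\varphi K_2.\end{aligned}$$
By (R2) and (R3), the two parenthesized terms in the last line are $\approx K_1$ and $\approx aK_1$. Thus (10) gives $N\approx\varphi(K_1+K_2)$, which proves (13). ∎

### 4.2 Proof of Theorem 4

Let $\Theta_0=I$ and $\Theta_j=R_1\cdots R_j$. We work in $L^2$ of the unit circle, with normalized measure and values in $\mathbb C^n$. The matrix $A$ acts pointwise. Define
$$w_j=\varphi_j\Theta_{j-1}v_j,\qquad\hat x_j=\bar z\Theta_jx_j,\qquad\hat y_j=\Theta_jy_j.$$

**Orthogonality.** First,
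$$\|w_j\|^2=\nu_j\int|\varphi_j|^2=\frac{\nu_j}{|1-t_j|^2-|t_j|^2}=1.$$
On the circle, (10) gives $w_j(z)^*\Theta_j(z)=z\varphi_j(z)v_j^*$. The right side is analytic and vanishes at $0$. So $w_j\perp\Theta_jh$ for every $h$ analytic on the closed disc.

In particular, $w_j$ is orthogonal to $w_i$ for $i>j$, and to $\hat y:=\hat y_k$. Thus $W=[w_1,\dots,w_k]$ is an isometry, $W^*\hat y=0$, and $\|\hat y\|=\|y_k\|$.

**Accumulation of errors.** Put
$$D_i=\Theta_{i-1}(A_{i-1}R_i-R_iA_i)\Theta_i^*.$$
At each point of the circle, $\|D_i\|=O(\varepsilon)$ by (13). Its rank is at most six, since $AR_i-R_iA$, $A_{i-1}-A$ and $A_i-A$ each have rank at most two. Telescoping gives
$$A-\Theta_jA_j\Theta_j^*=\sum_{i\le j}D_i.$$
This proves the first claim of (a).

Multiply (11) and (12) by $\Theta_{j-1}$. With remainders $\rho_j,\rho_j',\rho_j''$ of norm $O(\varepsilon)$, we obtain
$$\hat x_j=a_j\hat x_{j-1}+c_jw_j+\rho_j,\qquad\hat y_{j-1}=d_jw_j+a_j\hat y_j+\rho_j',$$
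$$Aw_j=\bar d_j\hat x_{j-1}+\alpha_jw_j+\bar c_j\hat y_j+\rho_j''+\sum_{i<j}D_iw_j. \tag{15}$$
Solving the first two recurrences gives
$$\begin{aligned}\hat x_j&=W\mathbf c_j+\sum_{i\le j}a_{i+1}\cdots a_j\,\rho_i,\\\hat y_j&=W\mathbf d_j+a_{j+1}\cdots a_k\,\hat y+\sum_{i>j}a_{j+1}\cdots a_{i-1}\,\rho_i'.\end{aligned} \tag{16}$$

By (R2), every product of consecutive $a_i$ is at most $2$. Also $\|\mathbf c_j\|^2=a_j^2\|\mathbf c_{j-1}\|^2+|c_j|^2$. Hence $\|\mathbf c_j\|\le2$, and $\|\mathbf c_j\|=1+O(j\varepsilon)$ for $j\ge1$. Since $\|x_j\|=\|\hat x_j\|$, the first line of (16) completes (a). Applying $W^*$ to the second line gives $\|\mathbf d_j\|=O(1)$.

Substitute (16) into (15) and use (8). The result is
$$AW=WJ+\hat y\mathbf c_k^*+F,\qquad F=\sum_{i=1}^k\big(\rho_i\mathbf d_i^*+\rho_i'\mathbf c_{i-1}^*+\rho_i''e_i^*+D_iWP_i\big),$$
where $P_i$ projects onto the coordinates greater than $i$. Each summand has operator norm $O(\varepsilon)$. Therefore $\|F\|=O(k\varepsilon)$.

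**Reduction to finite dimension.** Let
$$\mathcal S=\{p\,\varphi_1\cdots\varphi_k:\deg p\le k\}.$$
This space has dimension $k+1$. The functions $w_j$ and $\hat y$ lie in $\mathcal S\otimes\mathbb C^n$, and hence so do the columns of $F$.

The space $\mathcal S$ contains the functions
$$\psi_0=1,\qquad\psi_j=z\sqrt{\nu_j}\,\varphi_j\prod_{i<j}(1-\omega\varphi_i\nu_i)\quad(1\le j\le k).$$
The orthogonality calculation above, with $n=1$, shows that $\psi_1,\dots,\psi_k$ are orthonormal. They are orthogonal to $\psi_0$ because they vanish at $0$.

In this basis, $A$ acts as $I_{k+1}\otimes A$, and the constant function $w_1$ has the stated form. Evaluation at $z=1$ is the matrix
$$S=[I,\sqrt{\nu_1}I,\dots,\sqrt{\nu_k}I],\qquad\|S\|^2\le1+\tfrac32k.$$
Since $R_i(1)=I$ and $\varphi_j(1)=1$, the vector $Sw_j$ is the rescaled $v_j$.

**The perturbation.** The matrix $W^*F=W^*(I\otimes A)W-J$ is Hermitian. Therefore
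$$\Delta=-FW^*-WF^*(I-WW^*)$$
is Hermitian. It satisfies $\Delta W=-F$, $\|\Delta\|\le2\|F\|$ and $\operatorname{rank}\Delta\le2k$. This proves (9). ∎

## 5. Proof of Theorem 2

By homogeneity, take $L=1$. We show by induction that the computed quantities form a $C_1\varepsilon$-run with bound $\Lambda$, where $C_1$ and $\Lambda$ are absolute. This is immediate for step 1.

Suppose it holds through step $j-1$. The matrix $yx^*$ is the coefficient of $z$ in $A_{j-1}(z)$. So Theorem 4(a) gives $\|x\|\|y\|\le1+O(k\varepsilon)$ and $\|x\|=1+O(k\varepsilon)$. For small $c_0$,
$$\|x\|\le2,\qquad\|y\|\le4. \tag{17}$$
The induction hypothesis is used only to obtain (17) and the bound $|t|\le\frac14$ below. Thus $C_1$ and $\Lambda$ can be fixed before $c_0$ is chosen.

**Infinite pole.** Take $\tau=x^*v$, so that $t=0$. Then
$$v^*y'=v^*Av-\beta\bar\tau-\alpha+O(\varepsilon)=\tau d+O(\varepsilon).$$
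The other conditions follow directly from the formulas.

**Finite pole: $t$ is small.** Let $Z$ be formed exactly from the computed vectors. We have $\|r_1\|,\|r_2\|,\|Z\|=O(\kappa)$. Since $nu\kappa\le\varepsilon$, the computed $t$ is the eigenvalue of smaller modulus of a matrix $Z+O(\varepsilon)$, and $(Z-t)g=O(\varepsilon\|g\|)$.

Put $\tilde y=\beta(A-\xi)r_1=y+O(\varepsilon)$ and $\tilde x=(A-\xi)r_2=x+O(\varepsilon)$. For $|z|=1$, Sylvester's determinant identity gives
$$\begin{aligned}h(z)&:=\frac{\det(A-\omega\tilde yx^*-\bar\omega\tilde xy^*-\xi)}{\det(A-\xi)}\\&=(1-\omega\beta x^*r_1)(1-\bar\omega y^*r_2)-|\omega|^2\beta(x^*r_2)(y^*r_1).\end{aligned}$$
Since $|\omega|^2=2-z-\bar z$, the coefficient of $z$ in $h$ is $\det Z$.

The matrix $A-\omega\tilde yx^*-\bar\omega\tilde xy^*$ differs from $A_{j-1}(z)$ by $O(\varepsilon)$ in trace norm. By Theorem 4(a), $h(z)=\det(I+(A-\xi)^{-1}E')$ for some $E'$ of trace norm $O(k\varepsilon)$. Hence
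$$|h(z)-1|\le e^{O(k\kappa\varepsilon)}-1.$$
It follows that $\det Z=O(k\kappa\varepsilon)$, and so
$$|t|^2\le|\det Z|+O(\kappa\varepsilon)=O(k\kappa\varepsilon).$$
For small $c_0$, this gives $|t|\le\frac14$.

**Finite pole: the residuals.** Both before and after scaling, $v=g_1r_1+g_2r_2+O(\varepsilon\|g\|)$. The solves and the two rows of the eigenvector equation give
$$\begin{aligned}(A-\xi)v&=g_1y/\beta+g_2x+O(\varepsilon\|g\|),\\\beta x^*v&=tg_1+O(\varepsilon\|g\|),\\y^*v&=(1-t)g_2+O(\varepsilon\|g\|).\end{aligned} \tag{18}$$
The third line gives $|g_2|\le C\beta\|v\|+C\varepsilon\|g\|$. The first then gives $\|g\|\le C\|v\|$. So $v\ne0$, and the scaling is well defined.

After scaling, $\|v\|^2=\nu+O(nu)$. Also $\beta/a=(1+O(u))\sqrt{\beta^2+|g_1|^2}$. Therefore
$$\|g\|\le C\beta/a,\qquad\beta/a\le C,\qquad|\gamma|\beta\le C. \tag{19}$$
Set $\tau=t/a$. We now check the conditions of a run.

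*(R2)* is immediate from the formulas.

*(R5).* The second line of (18), with (19), gives
$$x^*v=t\gamma+O(\varepsilon/a)=\tau\bar c+O(\varepsilon/a). \tag{20}$$
Since $a+\|y\|\le Ca$, this is (R5). The stopping test ensures $\varepsilon<\beta\le Ca$. Thus (20) also gives $|\tau|\le C(|t|+|t\gamma|)\le C$.

*(R3) and (R4).* The computations of $d$ and $y'$ give
$$v^*y=(1-\bar t)d+O(nu\beta),\qquad|d|\le C\beta,\qquad y=dv+ay'+O(u\beta). \tag{21}$$
This proves (R3), and shows $\|y'\|\le C\beta/a\le C$. Moreover,
$$a\,v^*y'=(1-\bar t-\nu)d+O(nu\beta)=td+O(nu\beta).$$
Dividing by $a$ and using (19) proves (R4).

*(R1).* Equations (18) and (21) give $g_2=\bar d+O(\varepsilon)$. With $\zeta=\xi+\gamma d=O(1)$, they then give
$$Av=\bar dx+\zeta v+\bar cy'+O(\varepsilon).$$
Multiply by $v^*$, and use (20), (R4) and $|d|\le Ca$. This yields
$$v^*Av=\nu\zeta+2\operatorname{Re}(t\gamma d)+O(\varepsilon).$$
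The left side is real and $\nu\ge\frac12$, so $\operatorname{Im}\zeta=O(\varepsilon)$. Hence $\alpha=\zeta+O(\varepsilon)$, and (R1) follows. We have also shown that
$$\hat\xi:=\alpha-\bar cd/a=\xi+O(\varepsilon).$$
All quantities in the step are bounded by an absolute constant. This closes the induction.

**Identification of the Krylov spaces.** Theorem 4(b) now supplies $\hat A$, $W$ and $S$. It gives $J=W^*\hat AW$ and items 2 and 3. For small $c_0$, no $\hat\xi_j$ is an eigenvalue of $\hat A$.

Put $\eta_j=W\mathbf d_j+a_{j+1}\cdots a_k\hat y$. By (8) and (9), the following hold exactly:
$$\eta_{j-1}=d_jw_j+a_j\eta_j,\qquad\hat Aw_j=\bar d_jW\mathbf c_{j-1}+\alpha_jw_j+\bar c_j\eta_j. \tag{22}$$
Let $\hat\pi_j$ be the denominator for the poles $\hat\xi_2,\dots,\hat\xi_j$. Let $\mathcal K_j=\operatorname{span}\{\hat b,\dots,\hat A^{j-1}\hat b\}$. We claim that
$$w_1,\dots,w_j\in\hat\pi_j(\hat A)^{-1}\mathcal K_j,\qquad\eta_j\in\hat\pi_j(\hat A)^{-1}\mathcal K_{j+1}.$$
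For $j=1$ this holds because $\eta_1=(\hat A-\alpha_1)\hat b$.

At an infinite pole, $w_j=\eta_{j-1}/d_j$ and $c_j=1$. The second equation of (22) then gives the claim for $\eta_j$.

At a finite pole, (22) gives
$$(\hat A-\hat\xi_j)w_j=\bar d_jW\mathbf c_{j-1}+(\bar c_j/a_j)\eta_{j-1}\in\hat\pi_{j-1}(\hat A)^{-1}\mathcal K_j.$$
This is the claim for $w_j$. The first equation of (22) then gives it for $\eta_j$.

The spaces are nested, so the claim follows by induction. The $j$ orthonormal vectors $w_1,\dots,w_j$ lie in a space of dimension at most $j$, so they form a basis of it. ∎

## 6. Proof of Theorem 3

Write $\mathcal A=I_{k+1}\otimes A$. The spectra of $\mathcal A$, $\hat A$ and $J$ lie in $\mathcal I$.

Interpolate $f$ piecewise linearly on a mesh with widths in $[\delta/2,\delta]$. The interpolant $f_0$ satisfies $\|f-f_0\|_{\mathcal I}\le\mu_f(\delta)$ and $\operatorname{Lip}f_0\le2\mu_f(\delta)/\delta$. Comparing entries between eigenbases of the two Hermitian matrices gives
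$$\|f_0(\hat A)-f_0(\mathcal A)\|_F\le\operatorname{Lip}f_0\cdot\|\Delta\|_F.$$
Since $\|\Delta\|_F\le\sqrt{2k}\,\delta$, we obtain
$$\|f(\hat A)-f(\mathcal A)\|\le C\sqrt k\,\mu_f(\delta). \tag{23}$$

Because $Sf(\mathcal A)\hat b=f(A)b$,
$$f(A)b-Vf(J)e_1=S\big(f(\mathcal A)\hat b-Wf(J)e_1\big)+(SW-V)f(J)e_1.$$
Now (4) follows from (23) and item 2 of Theorem 2.

For (5) and (6), let $\hat\pi=\hat\pi_k$. The distance assumption implies that $\hat\pi$ has no zero in $\mathcal I$, and that
$$\|\pi/\hat\pi-1\|_{\mathcal I}=O(k\kappa\varepsilon). \tag{24}$$
We use the standard exactness property of rational Krylov projection [Gu2, Lemma 3.1]: if $\hat\pi(J)$ is invertible, then
$$r(\hat A)\hat b=Wr(J)e_1\qquad\text{for all }r=p/\hat\pi,\ \deg p<k. \tag{25}$$
It gives
$$\|f(\hat A)\hat b-Wf(J)e_1\|\le2\|f-p/\hat\pi\|_{\mathcal I}.$$
Take $p$ optimal for the denominator $\pi$. Then $\|p/\pi\|_{\mathcal I}\le2\|f\|_{\mathcal I}$, so (24) and (4) give (5).

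On the real line, each function $p/|\hat\pi|^2$ with $\deg p<2k$ is a linear combination of functions $\bar r_1r_2$ and $\lambda\bar r_1r_2$, with $r_1,r_2$ as in (25). By (25) and $J=W^*\hat AW$, each such function $\phi$ satisfies $\hat b^*\phi(\hat A)\hat b=e_1^*\phi(J)e_1$. Therefore
$$|\hat b^*f(\hat A)\hat b-e_1^*f(J)e_1|\le2\big\|f-p/|\hat\pi|^2\big\|_{\mathcal I}.$$
Finally, $b^*f(A)b=\hat b^*f(\mathcal A)\hat b$. Combining this with (23) and (24) gives (6). ∎

## 7. The polynomial case and sharpness

Theorem 4 also applies to ordinary Lanczos. Backward stability is known there. Our proof gives the optimal dependence on $k$ in Paige's local error model.

**Corollary 6.** Let $\|A\|\le1$ and $k\varepsilon\le\frac18$. Suppose that $\beta_0=0$, $\alpha_j\in[-2,2]$ and $\beta_j\in(0,2]$ for $1\le j\le k$, that all the vectors satisfy $|v_j^*v_j-1|\le\varepsilon$, and that
$$\|Av_j-\beta_{j-1}v_{j-1}-\alpha_jv_j-\beta_jv_{j+1}\|\le\varepsilon,\qquad|\beta_jv_j^*v_{j+1}|\le\varepsilon.$$
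Then the computed $k\times k$ tridiagonal matrix is the exact Lanczos matrix of $I_{k+1}\otimes A+\Delta$, with $\Delta$ Hermitian and $\|\Delta\|\le Ck\varepsilon$. The order $k\varepsilon$ cannot be improved by any choice of enlarged matrix.

*Proof.* Take $a_j=\tau_j=0$, $c_j=1$, $d_j=\beta_{j-1}$, $x_j=v_j$ and $y_j=\beta_jv_{j+1}$. This is a $2\varepsilon$-run with $\mathbf c_k=e_k$, so (9) is an exact Lanczos relation.

For sharpness, take $A=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and let $v_j$ alternate between $e_1$ and $e_2$. Put $\alpha_j=0$. Put $\beta_j=j\varepsilon$ for even $j$, and $\beta_j=1-j\varepsilon$ for odd $j$. The hypotheses hold.

Suppose exact Lanczos produces these coefficients for a matrix $\hat A$ with spectrum within $\delta\le1$ of $\{\pm1\}$. For $k\ge3$, its basis vectors satisfy
$$\tfrac12(k-2)\varepsilon\le\beta_{k-2}\beta_{k-1}=w_k^*(\hat A^2-I)w_{k-2}\le3\delta.\qquad∎$$

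## 8. Scope

Theorem 1 is a worst-case statement in the perturbation model of Paige and Greenbaum. It does not say that typical rounding errors cause failure. It also does not analyze the separate recurrence that [CS] use for their triangular factor.

In Theorem 2, $\varepsilon$ is a relative residual. A backward stable direct solver gives $\varepsilon$ of order $u\kappa$, up to dimensional factors. The hypothesis then requires $ku\kappa^2$ to be small. I have not proved that this dependence on $\kappa$ is necessary. Block rational recurrences are not treated, and no numerical experiments are reported.

## References

- **[Ch]** T. Chen, *A simple stability analysis of the Lanczos algorithm in finite precision arithmetic*, arXiv:2608.21268.
- **[CS]** A. A. Casulli, I. Simunec, *Computation of generalized matrix functions with rational Krylov methods*, arXiv:2107.12074.
- **[DB]** K. Deckers, A. Bultheel, *Rational Krylov sequences and orthogonal rational functions*, technical report, KU Leuven, 2007.
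- **[DK]** V. Druskin, L. Knizhnerman, *Error bounds in the simple Lanczos procedure for computing functions of symmetric matrices and eigenvalues*, Comput. Math. Math. Phys. 31 (1991).
- **[Fa]** D. Fasino, *Rational Krylov matrices and QR steps on Hermitian diagonal-plus-semiseparable matrices*, Numer. Linear Algebra Appl. 12 (2005).
- **[Gr]** A. Greenbaum, *Behavior of slightly perturbed Lanczos and conjugate-gradient recurrences*, Linear Algebra Appl. 113 (1989).
- **[Gu1]** S. Güttel, *Rational Krylov Methods for Operator Functions*, PhD thesis, TU Bergakademie Freiberg, 2010.
- **[Gu2]** S. Güttel, *Rational Krylov approximation of matrix functions: numerical methods and optimal pole selection*, GAMM-Mitt. 36 (2013).
- **[MMS]** C. Musco, C. Musco, A. Sidford, *Stability of the Lanczos method for matrix function approximation*, SODA 2018.
- **[MV]** J. Moser, A. P. Veselov, *Discrete versions of some classical integrable systems and factorization of matrix polynomials*, Comm. Math. Phys. 139 (1991).
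- **[Pa1]** C. C. Paige, *Error analysis of the Lanczos algorithm for tridiagonalizing a symmetric matrix*, J. Inst. Math. Appl. 18 (1976).
- **[Pa2]** C. C. Paige, *Accuracy and effectiveness of the Lanczos algorithm for the symmetric eigenproblem*, Linear Algebra Appl. 34 (1980).
- **[Pa3]** C. C. Paige, *An augmented stability result for the Lanczos Hermitian matrix tridiagonalization process*, SIAM J. Matrix Anal. Appl. 31 (2010).
- **[PPS]** D. Palitta, S. Pozza, V. Simoncini, *The short-term rational Lanczos method and applications*, arXiv:2103.04054.
- **[R]** *Repeated Lanczos eigenvectors as reflections in Plato's cave*, arXiv:2612.00429.
- **[SchT]** C. Schröder, L. Taslaman, *Backward error analysis of the shift-and-invert Arnoldi algorithm*, MIMS EPrint 2014.53.
- **[Si]** M. Sinha, *Finite-precision symmetric Krylov methods: exact rounding examples, block Paige identities, and a variable-block Lanczos model*, arXiv:2609.08066.
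- **[ST]** D. Šimonová, P. Tichý, *On finite precision block Lanczos computations*, arXiv:2507.16484.
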